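\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Sharp bounds for the fermion determinant\\ in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the optimal Gaussian lower bound for the determinant of the
massive two-dimensional Dirac operator in a smooth, compactly supported
magnetic field of any strength, sign and total flux. The effective action
never exceeds its value in second order perturbation theory, and the
difference is a concave functional of the field. Both facts follow from a
parallelogram inequality. We obtain it first for a finite matrix, where it
is a case of the Cauchy--Schwarz inequality, and then carry it over to the
Dirac operator. It also gives strong field bounds for fields which change
sign, and bounds on vacuum energies in three and four dimensions.
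\end{abstract}

\section{Introduction}
\label{intro}

Integrating out a charged fermion leaves the determinant of a Dirac
operator in an external field. This determinant weights gauge fields in
quantum electrodynamics, and it also gives the energy of the Dirac sea in
a static background. Except when the field is constant or allows
separation of variables \cite{sch51,bor99,dun04}, it can rarely be
calculated, and bounds which hold for every field are therefore of
interest.

We shall be concerned with two Euclidean dimensions. Let $B$ be a real,
smooth, compactly supported magnetic field with vector potential $A$, the
charge being absorbed into $A$, and let $m>0$. The square of the Dirac
operator consists of the two non-negative operators
$H_\pm=(-i\nabla-A)^2\pm B$. If $K_\pm(t,x)$ are the diagonal values of
their heat kernels, the determinant divided by its value at $B=0$ is
$e^{-\Gamma(B)}$, where \cite{sch51}
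\begin{equation}
\Gamma(B)=\frac12\int_0^\infty\frac{dt}{t}\,e^{-tm^2}k(t),\qquad
k(t)=\int d^2x\left[K_+(t,x)+K_-(t,x)-\frac1{2\pi t}\right].
\label{def}
\end{equation}
The first term in the perturbation series for $\Gamma$ is the vacuum
polarisation
\begin{equation}
\Gamma_2(B)=\frac1{2\pi}\int\frac{d^2p}{(2\pi)^2}\,|\hat B(p)|^2
\int_0^1 dv\,\frac{v(1-v)}{m^2+p^2v(1-v)} .
\label{second}
\end{equation}

The problem we solve is that of finding the best bound on $\Gamma$ which
is quadratic in the field. For a scalar particle the answer can be read
off from the path integral, using $1-\cos x\le x^2/2$. For a fermion this
reasoning fails, because the spin contributes a factor which grows
exponentially with the field. We will prove that, for any two fields,
\begin{equation}
\Gamma(B_1+B_2)+\Gamma(B_1-B_2)\le 2\Gamma(B_1)+2\Gamma(B_2).
\label{para}
\end{equation}
From this we will deduce that $\Gamma-\Gamma_2$ is concave and that
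\begin{equation}
\Gamma(B)\le\Gamma_2(B)\le\frac1{12\pi m^2}\int d^2x\,B^2 .
\label{main}
\end{equation}
Neither of these two bounds on $\Gamma$ remains true if it is multiplied
by a number less than one.

The study of such bounds goes back to the constructive field theory of the
1970s. Brydges, Fr\"ohlich and Seiler \cite{bry79} and Weingarten
\cite{wei80} showed that $\Gamma\ge0$; see also \cite{sei82}. In the
opposite direction, the natural comparison is with Schwinger's massless
result \cite{sch62}, which is (\ref{second}) at $m=0$, but this is
infinite when the total flux is not zero. The closest earlier results
known to us are those of Fry \cite{fry96,fry02}. He gave a bound
proportional to $m^{-2}\int B^2$, with a larger constant than that in
(\ref{main}). For fields of one sign he obtained
\begin{equation}
\Gamma(B)\le\int d^2x\,\gamma(|B|),\qquad
\gamma(b)=\frac1{4\pi}\left[(m^2+b)\ln\Big(1+\frac b{m^2}\Big)-b\right],
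\label{fry}
\end{equation}
which has the correct size for strong fields, although for weak fields it
is too large by at least a factor $3/2$. Its derivation uses the index
theorem, and so depends on the sign restriction. With (\ref{para}) the
restriction can be removed. We will show that for every field
\begin{equation}
\Gamma(B)\le2\int d^2x\,\gamma(|B|),\qquad
\limsup_{g\to\infty}\frac{\Gamma(gB)}{g\ln g}\le
\frac1{4\pi}\int d^2x\,|B| .
\label{strong}
\end{equation}

The proof draws on two established ideas. The first is the relation
between massive fermions and a gas of positive and negative charges. This
is due to Coleman \cite{col75}, and has been treated rigorously in
\cite{fro76,bau24}. A lattice form of it, based on Cauchy's determinant,
was used by Gaudin \cite{gau85} and by Cornu and Jancovici \cite{cor87}.
The second is Ginibre's device of taking two copies of a system and
passing to sum and difference variables \cite{gin70}, which Fr\"ohlich and
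Park applied to Coulomb gases \cite{fro78}. Regev and Stephens-Davidowitz
\cite{reg17} combined such a change of variables with the Cauchy--Schwarz
inequality to obtain the analogue of (\ref{para}) for Gaussian sums over
lattices, and we will combine them in the same way. The obstacle here is
that the gas lies exactly at its collapse threshold and has to be
regularised. The regularisation must keep both the positivity and the link
with determinants. We achieve this by giving the fermion a random complex
mass.

Section \ref{finite} presents the argument in its simplest setting, a
finite set of points. In Section \ref{continuum} the points are allowed to
fill a square, and in Section \ref{dirac} the result is identified with
the Dirac determinant. Sections \ref{quadratic} and \ref{either} derive
(\ref{main}) and (\ref{strong}), and Section \ref{higher} applies them to
static fields in higher dimensions. Section \ref{conclusion} contains
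concluding remarks. Heat kernel estimates and the infinite volume limit
are dealt with in two appendices. Throughout, $C$ and $c$ denote positive
constants whose values may change from line to line.

\section{A finite set of points}
\label{finite}

We identify the plane with the complex numbers, and take distinct points
$z_1,\dots,z_N$, each representing an area $w>0$. Given a real function
$\phi$, with values $\phi_i=\phi(z_i)$, define the matrix
\[
T_{ij}=\frac w{2\pi}\,\frac{e^{\phi_j-\phi_i}}{z_i-z_j}\quad(i\ne j),
\qquad T_{ii}=0 .
\]
It will turn out to be a discrete version of the massless propagator in
the field $B=\Delta\phi$. We let the mass at $z_i$ be $m\xi_i$, where
$\xi_i$ is a complex number, put $\Xi={\rm diag}(\xi_1,\dots,\xi_N)$, and
consider
\[
Z(\phi)=\det\big(1+m^2\,\Xi T^\dagger\Xi T\big).
\]
Expanding in principal minors and using the Cauchy--Binet formula gives
\begin{equation}
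Z(\phi)=\sum_{|I|=|J|}m^{2|I|}\,|\det T_{IJ}|^2
\prod_{i\in I}\xi_i\prod_{j\in J}\xi_j ,
\label{minors}
\end{equation}
where $T_{IJ}$ is the submatrix with rows in $I$ and columns in $J$.

If $I$ and $J$ are disjoint, $\det T_{IJ}$ is a Cauchy determinant. Set
$q_i=1$ on $I$, $q_i=-1$ on $J$ and $q_i=0$ elsewhere, and write
$\mu=mw/2\pi$. Then
\begin{equation}
m^{2|I|}|\det T_{IJ}|^2=\mu^{|I|+|J|}\prod_{i<j}|z_i-z_j|^{2q_iq_j}\,
\exp\Big(-2\sum_iq_i\phi_i\Big).
\label{cauchy}
\end{equation}
This is the Boltzmann weight of a neutral collection of unit charges in
the external potential $\phi$.

The terms in which $I$ and $J$ overlap have no such interpretation, and
the purpose of the $\xi_i$ is to eliminate them. By Newton's identities
the four roots of
\[
3x^4-12x^3+24x^2-32x+32
\]
have sum $4$, while the sums of their squares, cubes and fourth powers all
vanish. We choose the $\xi_i$ independently and uniformly from these
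roots, so that
\begin{equation}
\E\,\xi_i=1,\qquad \E\,\xi_i^2=\E\,\xi_i^3=\E\,\xi_i^4=0 .
\label{moments}
\end{equation}

Now take two real functions $\phi$ and $\psi$ and form the average
\[
W(\phi,\psi)=\E\big[Z(\phi+\psi)\,Z(\phi-\psi)\big],
\]
with the same $\xi_i$ in both factors. By (\ref{minors}) the product is a
sum over four sets $I,J,I',J'$, and the power of $\xi_i$ in a given term
is the number of these sets which contain $i$. By (\ref{moments}) only the
terms in which the four sets are pairwise disjoint survive the averaging,
and to these (\ref{cauchy}) applies.

Let $S$ be the union of the four sets, and let $q$ and $q'$ be the charges
belonging to the two factors. At a point of $S$ the pair $(q_i,q_i')$ is
$(\pm1,0)$ or $(0,\pm1)$. Therefore
\[
\sigma_i=q_i+q_i',\qquad \sigma_i'=q_i-q_i'
\]
run independently over the values $\pm1$. The conditions $|I|=|J|$ and
$|I'|=|J'|$ become $\sum\sigma_i=\sum\sigma_i'=0$. Moreover
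\[
2(q_iq_j+q_i'q_j')=\sigma_i\sigma_j+\sigma_i'\sigma_j',\qquad
q_i(\phi_i+\psi_i)+q_i'(\phi_i-\psi_i)=\sigma_i\phi_i+\sigma_i'\psi_i .
\]
So for fixed $S$ the sums over $\sigma$ and $\sigma'$ separate, and we
find
\begin{equation}
W(\phi,\psi)=\sum_S\mu^{|S|}\,U_S(\phi)\,U_S(\psi),
\label{gram}
\end{equation}
where $U_\emptyset=1$ and
\[
U_S(\phi)=\sum_{\substack{\sigma\in\{\pm1\}^S\\ \sum\sigma_i=0}}\
\prod_{\substack{i<j\\ i,j\in S}}|z_i-z_j|^{\sigma_i\sigma_j}\,
\exp\Big(-2\sum_{i\in S}\sigma_i\phi_i\Big).
\]
For example, when $N=2$ the only non-trivial function is
$U_{\{1,2\}}=2\cosh(2\phi_1-2\phi_2)/|z_1-z_2|$, and (\ref{gram}) is the
identity $\cosh(x+y)+\cosh(x-y)=2\cosh x\cosh y$.

Since the $U_S$ are real, the Cauchy--Schwarz inequality applied to
(\ref{gram}) gives
\begin{equation}
W(\phi,\psi)^2\le W(\phi,\phi)\,W(\psi,\psi).
\label{cs}
\end{equation}
This is the finite form of (\ref{para}). What remains is to take limits.

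\section{The continuum limit}
\label{continuum}

Let $\phi$ be smooth and compactly supported, and let $\Lambda$ be a large
square centred at the origin. Divide $\Lambda$ into $N$ equal square cells
of area $w$, with centres $z_i$. We regard the matrix of Section
\ref{finite} as an operator $T_N$ on $L^2(\Lambda)$, whose kernel equals
$T_{ij}/w$ on the product of the $i$th and $j$th cells. Similarly $\Xi$
becomes multiplication by a bounded function $\xi(x)$ which is constant on
each cell.

The kernel of $T_N$ is bounded by $C/|x-y|$, and as $N\to\infty$ it tends
almost everywhere to
\begin{equation}
T(x,y)=\frac{e^{\phi(y)-\phi(x)}}{2\pi(x-y)} .
\label{T}
\end{equation}
From now on $T$ denotes the operator with this kernel. We write
$\|\cdot\|_p$ for the Schatten norms. We have
$\|X\|_4^4=\|X^\dagger X\|_2^2$, and the integral
$\int_\Lambda d^2y\,|x-y|^{-1}|y-x'|^{-1}$ is only logarithmically
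singular at $x=x'$. Dominated convergence therefore shows that
\begin{equation}
\|T\|_4<\infty,\qquad \|T_N-T\|_4\to0 .
\label{s4}
\end{equation}

The norm $\|T\|_2$ is infinite, so we separate off the first trace:
\[
Z(\phi)=e^{\tau}\,{\det}_2(1+m^2M),\qquad M=\Xi T_N^\dagger\Xi T_N,\qquad
\tau=m^2\sum_{i\ne j}\xi_i\xi_j|T_{ij}|^2 .
\]
Here ${\det}_2(1+X)=\det[(1+X)e^{-X}]$, which satisfies
$|{\det}_2(1+X)|\le\exp(\frac12\|X\|_2^2)$ \cite{sim05}. We treat the two
factors in turn.

\begin{itemize}
\item[(i)] For each $n\ge2$, $\Tr M^n$ tends in probability to
$\Tr(T^\dagger T)^n$. To see this, approximate $T$ in $\|\cdot\|_4$ by a
fixed operator of finite rank. By (\ref{s4}) and H\"older's inequality we
may replace both $T$ and $T_N$ by this operator, with an error which is
arbitrarily small for large $N$, uniformly in $\xi$. The trace is then a
polynomial in finitely many integrals $\int\xi f$, with
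$f\in L^1(\Lambda)$. Each of these has mean $\int f$ and a variance which
tends to zero.

The Taylor coefficients of the entire function
$\lambda\mapsto{\det}_2(1+\lambda M)$ are polynomials in these traces, and
the function is bounded on every disc, uniformly in $N$ and $\xi$. Hence
${\det}_2(1+m^2M)$ stays bounded, and tends in probability to
${\det}_2(1+m^2T^\dagger T)$.

\item[(ii)] The mean of $\tau$ is $m^2\sum|T_{ij}|^2$. Let $c_N$ be its
value at $\phi=0$. On symmetrising in $i$ and $j$, we see that
$\E\tau-c_N$ is a Riemann sum for
\[
Q_\Lambda(\phi)=\frac{m^2}{4\pi^2}\int_\Lambda\int_\Lambda d^2x\,d^2y\,
\frac{\cosh\big(2\phi(x)-2\phi(y)\big)-1}{|x-y|^2},
\]
whose integrand is bounded. Changing a single $\xi_i$ changes $\tau$ by at
most $C\sum_j(|T_{ij}|^2+|T_{ji}|^2)\le CN^{-1}\ln N$. The bounded
differences inequality \cite{mcd89}, applied to the real and imaginary
parts, then shows that $|\tau-\E\tau|>u$ with probability at most
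$4\exp(-cu^2N/\ln^2N)$. Consequently $e^{\tau-\E\tau}\to1$ in mean square.
\end{itemize}

It follows that $e^{-c_N}Z(\phi)$ converges in mean square to the
positive, non-random number
\begin{equation}
D_\Lambda(\phi)=e^{Q_\Lambda(\phi)}\,{\det}_2(1+m^2T^\dagger T).
\label{D}
\end{equation}
Thus $e^{-2c_N}W(\phi,\psi)\to D_\Lambda(\phi+\psi)D_\Lambda(\phi-\psi)$,
and the divergent factors cancel between the two sides of (\ref{cs}). Put
$F_\Lambda(\phi)=\ln[D_\Lambda(\phi)/D_\Lambda(0)]$, $\phi_1=\phi+\psi$
and $\phi_2=\phi-\psi$. The limit of (\ref{cs}) is then
\begin{equation}
F_\Lambda(\phi_1+\phi_2)+F_\Lambda(\phi_1-\phi_2)\ge
2F_\Lambda(\phi_1)+2F_\Lambda(\phi_2).
\label{Fpara}
\end{equation}

\section{The Dirac determinant}
\label{dirac}

We first relate $F_\Lambda$ to $\Gamma$ for fields of the form
$B=\Delta\phi$, with $\phi$ smooth and compactly supported. Consider the
family of fields $sB$, $0\le s\le1$, in the gauge
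$A=s(-\partial_2\phi,\partial_1\phi)$. With
\[
a=2e^{-s\phi}\,\partial_{\bar z}\,e^{s\phi}
\]
we have $H_-=a^\dagger a$ and $H_+=aa^\dagger$. Since
$\partial_sa=a\phi-\phi a$,
\[
\partial_sH_-=\phi H_-+H_-\phi-2a^\dagger\phi a,\qquad
\partial_sH_+=2a\phi a^\dagger-\phi H_+-H_+\phi .
\]
Every term on the right is a differential operator with compactly
supported coefficients, and so its product with $e^{-tH_\pm}$ is of trace
class. Duhamel's formula and the relation
$ae^{-tH_-}a^\dagger=H_+e^{-tH_+}$, together with its counterpart for
$a^\dagger e^{-tH_+}a$, give for both signs
\begin{equation}
\partial_s\Tr\big(e^{-tH_\pm}-e^{t\Delta}\big)=
2t\,\partial_t\Tr\,\phi\big(e^{-tH_-}-e^{-tH_+}\big).
\label{vary}
\end{equation}
Therefore the function in (\ref{def}) is $k(t)=4tY'(t)$, where
\[
Y(t)=\int_0^1ds\,\Tr\,\phi\big(e^{-tH_-}-e^{-tH_+}\big).
\]

As $t\to0$, $K_--K_+$ tends uniformly to $sB/2\pi$ (see (\ref{fki})), so
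that $Y(0)=-\frac1{4\pi}\int|\nabla\phi|^2$. Also, $H_+-H_-=2sB$ and
$K_\pm\le C(1+t^{-1})$. Writing the integrand in Duhamel's formula as a
product of two Hilbert--Schmidt operators, we obtain
$\|e^{-tH_-}-e^{-tH_+}\|_1\le C(1+t)$. We may therefore integrate by parts
in (\ref{def}) and perform the $t$ integral inside the trace. With
$G_\pm=(H_\pm+m^2)^{-1}$, the outcome is the integrated form of the axial
Ward identity,
\begin{equation}
\Gamma(\Delta\phi)=\frac1{2\pi}\int d^2x\,|\nabla\phi|^2
-2m^2\int_0^1ds\,\Tr\,\phi\,(G_+-G_-).
\label{ward}
\end{equation}

The operator (\ref{T}), with $\phi$ replaced by $s\phi$, satisfies $aT=1$
inside $\Lambda$. We may thus expect $T^\dagger T$ and $TT^\dagger$ to act
as finite volume versions of $H_+^{-1}$ and $H_-^{-1}$. Appendix
\ref{appB} makes this precise, by showing that as $\Lambda$ grows to fill
the plane
\begin{equation}
\frac d{ds}F_\Lambda(s\phi)\to2m^2\Tr\,\phi\,(G_+-G_-),
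\label{vol}
\end{equation}
uniformly for $0\le s\le1$. Hence
\[
\Gamma(\Delta\phi)=\frac1{2\pi}\int d^2x\,|\nabla\phi|^2
-\lim_\Lambda F_\Lambda(\phi).
\]
The first term is quadratic in $\phi$ and obeys the parallelogram law with
equality. So (\ref{Fpara}) proves (\ref{para}) for fields of the special
form we have been considering.

A general field is not of this form; for instance, its flux need not
vanish. However, we can take the logarithmic potential $\phi$ of $B$, and
a smooth function $\eta$ which equals $1$ for $|x|\le1$ and $0$ for
$|x|\ge2$, and define
\begin{equation}
B_R=\Delta\big[\eta(x/R)\,\phi(x)\big].
\label{BR}
\end{equation}
This adds to $B$ a weak and distant return field. We check in Appendix
\ref{appA} that
\begin{equation}
\Gamma(B_R)\to\Gamma(B),\qquad \Gamma_2(B_R)\to\Gamma_2(B)
\qquad(R\to\infty).
\label{approx}
\end{equation}
Since $B_R$ depends linearly on $B$, the inequality (\ref{para}) holds for
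all smooth, compactly supported fields.

\section{The optimal quadratic bound}
\label{quadratic}

Setting $B_1=B_2$ in (\ref{para}) gives $\Gamma(2B)\le4\Gamma(B)$, and so
\begin{equation}
4^{-n}\,\Gamma(2^nB)\le\Gamma(B)\le4^n\,\Gamma(2^{-n}B),
\qquad n=1,2,\dots
\label{dyadic}
\end{equation}
The right-hand inequality compares a given field with an arbitrarily weak
one, for which perturbation theory is reliable.

To find the weak field limit, suppose again that $B=\Delta\phi$ with
$\phi$ compactly supported. In (\ref{ward}) replace $\phi$ by $g\phi$ and
use $G_--G_+=2sg\,G_-BG_+$. When multiplied by a compactly supported
function, $G_\pm$ converges in Hilbert--Schmidt norm to
$G_0=(-\Delta+m^2)^{-1}$ as $g\to0$, by the resolvent identity. Thus
\begin{align*}
\lim_{g\to0}\frac{\Gamma(gB)}{g^2}
&=\frac1{2\pi}\int d^2x\,|\nabla\phi|^2+2m^2\Tr\,\phi\,G_0BG_0\\
&=\frac1{2\pi}\int\frac{d^2p}{(2\pi)^2}\,p^2|\hat\phi(p)|^2
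\int_0^1dv\left[1-\frac{m^2}{m^2+p^2v(1-v)}\right]=\Gamma_2(B).
\end{align*}
Letting $n\to\infty$ in (\ref{dyadic}) gives $\Gamma\le\Gamma_2$ for these
fields, and (\ref{approx}) extends it to all fields. The second inequality
in (\ref{main}) follows on dropping $p^2$ from the denominator in
(\ref{second}).

The limit just calculated shows that $\Gamma_2$ cannot be replaced by a
smaller multiple of itself. If we also replace $\phi(x)$ by $\phi(x/L)$
and let $L\to\infty$, then $\hat B$ concentrates at $p=0$, and we see that
the constant $1/12\pi$ cannot be reduced either.

Using (\ref{para}) once more, we have for any fields $B$ and $b$
\[
\Gamma(B+b)+\Gamma(B-b)-2\Gamma(B)\le2\Gamma(b)\le2\Gamma_2(b).
\]
The last expression is the corresponding second difference of $\Gamma_2$.
So $\Gamma-\Gamma_2$ is midpoint concave. By the estimates in Appendix
\ref{appA} it is bounded on every line segment, and it is therefore
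concave. In physical terms, no background makes the Dirac sea stiffer
against a small additional field than it is in the vacuum.

A constant field $b$ provides a check. There the integrand in $k(t)$ is
$(tb\coth tb-1)/2\pi t$ \cite{sch51}. Our results correspond to the facts
that $x\coth x-1\le x^2/3$, and that the second derivative of $x\coth x$
is largest at $x=0$.

The left-hand inequality in (\ref{dyadic}) recovers the known bound
$\Gamma\ge0$, which we need below. Fix $B$ and consider the field $gB$
with $g\ge1$. For $t\le1/g$, (\ref{A1}) gives $|k(t)|\le Cg^2t$, so this
range of $t$ contributes $O(g)$ to (\ref{def}). For larger $t$ we combine
$K_\pm\ge0$ with (\ref{A2}). If $d(x)$ is the distance from $x$ to the
support of $B$, then
\[
k(t)\ge-\frac Ct\int d^2x\,\min\big(1,e^{Cgt-c\,d(x)^2/t}\big)
\ge-C\,(t^{-1}+1+gt).
\]
Hence $\Gamma(gB)\ge-Cg$. By (\ref{dyadic}), $\Gamma(B)\ge-C2^{-n}$ for
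every $n$, and so $\Gamma(B)\ge0$.

\section{Strong fields of either sign}
\label{either}

For strong fields a quadratic bound is far from the truth. We begin by
recalling how (\ref{fry}) arises when $B\ge0$. Let $\Phi=\int d^2x\,B$.
The heat kernel form of the index theorem, which is verified in Appendix
\ref{appA}, states that
\begin{equation}
\int d^2x\,\big[K_-(t,x)-K_+(t,x)\big]=\frac\Phi{2\pi}.
\label{index}
\end{equation}
It allows us to eliminate $K_-$:
\begin{equation}
k(t)=\frac\Phi{2\pi}+2\int d^2x\left[K_+(t,x)-\frac1{4\pi t}\right].
\label{elim}
\end{equation}
In the path integral (\ref{fki}) for $K_+$ we discard the phase, apply
Jensen's inequality to the time average in the exponent, and integrate
over $x$. This gives
\[
k(t)\le\frac1{2\pi t}\int d^2x\,\big(e^{-tB}-1+tB\big),
\]
and carrying out the $t$ integral in (\ref{def}) produces (\ref{fry}).

We also need a lower bound. For $B\ge0$ the weight in the path integral
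for $K_+$ has modulus at most one, and it equals one unless the path
travels a distance $d(x)$. So for the field $gB$ the integral in
(\ref{elim}) is at least $-C(1+t^{-1})$, uniformly in $g$. We use this for
$t\ge1/g$. As before, smaller values of $t$ contribute $O(g)$. Together
with (\ref{fry}) this shows that
\begin{equation}
\Gamma(gB)=\frac\Phi{4\pi}\,g\ln g+O(g),\qquad B\ge0 .
\label{onesign}
\end{equation}

Now let $B$ be arbitrary, and write $B=B_1-B_2$ with $B_1$ and $B_2$
smooth, compactly supported and non-negative. By (\ref{para}),
\begin{equation}
\Gamma(B)\le2\Gamma(B_1)+2\Gamma(B_2)-\Gamma(B_1+B_2),
\label{split}
\end{equation}
and every field on the right has one sign. If we drop the last term and
use (\ref{fry}), we obtain $\Gamma(B)\le2\int[\gamma(B_1)+\gamma(B_2)]$.
If instead we keep it and use (\ref{onesign}), we obtain
\[
\limsup_{g\to\infty}\frac{\Gamma(gB)}{g\ln g}\le
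\frac1{4\pi}\int d^2x\,(B_1+B_2).
\]
Finally we let $B_1$ and $B_2$ tend uniformly to $\max(B,0)$ and
$\max(-B,0)$, with supports in a fixed disc. This proves both statements
in (\ref{strong}). By (\ref{onesign}), the constant in the second of them
is optimal.

\section{Static fields in higher dimensions}
\label{higher}

If the field does not depend on some further coordinates, the conjugate
momenta simply add to $m^2$. Let us show the mass explicitly by writing
$\Gamma(B;m^2)$. The vacuum energy of a two-component fermion in $2+1$
dimensions, in a static magnetic field, is
\[
{\cal E}(B)=\int_{-\infty}^\infty\frac{d\omega}{2\pi}\,
\Gamma(B;m^2+\omega^2).
\]
Our inequalities hold for each $\omega$, so ${\cal E}$ also satisfies
(\ref{para}) and is bounded by its own second order term. The bounds
(\ref{main}) and (\ref{strong}) decrease as the mass increases.
Integrating them at $m=0$, we find that for all $m\ge0$, and for fields of
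either sign,
\[
0\le{\cal E}(B)\le\min\left\{\frac1{32}\int\frac{d^2p}{(2\pi)^2}\,
\frac{|\hat B(p)|^2}{|p|}\,,\ \frac1{3\pi}\int d^2x\,|B|^{3/2}\right\}.
\]
For $m=0$ the constant $1/32$ is optimal, by dominated convergence in the
weak field limit.

In $3+1$ dimensions, take a static field $(0,0,B(x_1,x_2))$. The second
order term now contains the charge renormalisation. The rest of the vacuum
energy per unit length is
\[
2\int\frac{d^2\omega}{(2\pi)^2}\,(\Gamma-\Gamma_2)(B;m^2+\omega^2),
\]
which by Section \ref{quadratic} is non-positive and concave in $B$. So
for a flux tube of any smooth, compactly supported profile, the terms
beyond second order, taken together, can only lower the energy.

\section{Conclusion}
\label{conclusion}

We have shown that the fermion determinant in two dimensions is bounded
below by the Gaussian obtained from the vacuum polarisation alone, and
that the ratio of the two is logarithmically convex. No assumption on the
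strength, sign, flux or symmetry of the field was needed.

All the inequalities come from the identity (\ref{gram}), which expresses
the product of the determinants for $\phi+\psi$ and $\phi-\psi$ as the
scalar product of a vector depending on $\phi$ with the same vector
evaluated at $\psi$. The identity requires that no two charges occupy the
same point. The random mass enforces this condition exactly, while leaving
an ordinary determinant whose fluctuations disappear in the continuum
limit. The resulting parallelogram inequality can then be used to halve a
field repeatedly, or to split it into its positive and negative parts.

Two questions are left open. We do not know whether the factor $2$ in the
first inequality of (\ref{strong}) can be removed. Nor have we proved the
stronger statement that $\Gamma(B)$ is bounded by the integral of the
constant field Lagrangian evaluated at $B(x)$.

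\appendix
\numberwithin{equation}{section}

\section{Heat kernel estimates}
\label{appA}

The Feynman--Kac--It\^o formula \cite{sim79} reads
\begin{equation}
K_\pm(t,x)=\frac1{4\pi t}\,\E\exp\Big(-i\Theta\mp\int_0^tB(X_u)\,du\Big),
\qquad \Theta=\oint A\circ dX .
\label{fki}
\end{equation}
In this appendix $\E$ is the average over Brownian loops $X$ of duration
$t$ based at $x$, which obey $dX=\sqrt2\,dW-(X-x)\,du/(t-u)$ with $W$ a
standard Brownian motion. The probability that such a loop reaches a
distance $d$ from $x$ is at most $Ce^{-cd^2/t}$.

Suppose that $|B|$ and $|\nabla B|$ are bounded by $\beta$, and use the
radial gauge centred at $x$. Then $A(y)\cdot(y-x)=0$, and both $|A(y)|$
and $|\nabla\cdot A(y)|$ are at most $\beta|y-x|$. It follows that
$\Theta=\sqrt2\int A\cdot dW+\int\nabla\cdot A\,du$ and that
$\E\,\Theta^4\le C\beta^4(t^2+t^3)^2$. In this gauge the weight of a loop
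which stays in a disc centred at $x$ depends only on the field in that
disc.

The sum of the two kernels is $(2\pi t)^{-1}\E[\cos\Theta\cosh\int B]$.
With $d(x)$ the distance to the support of $B$, the Cauchy--Schwarz
inequality now gives
\begin{equation}
\Big|K_++K_--\frac1{2\pi t}\Big|\le
C\beta^2(t+t^2)\,e^{\beta t-c\,d(x)^2/t}.
\label{A1}
\end{equation}
If a second field $B'$, obeying the same bounds, agrees with $B$ within a
distance $d$ of $x$, then
\begin{equation}
|K_\pm(t,x)-K'_\pm(t,x)|\le Ct^{-1}e^{\beta t-cd^2/t}.
\label{A2}
\end{equation}
These estimates are poor for large $t$. However $H_\pm\ge0$, so $K_\pm$
decreases with $t$, and $0\le K_\pm\le e^\beta/4\pi$ for $t\ge1$.

Let ${\cal L}_B(x)$ be the result of performing the $t$ integral in
(\ref{def}) before the $x$ integral. By (\ref{A1}) and the last remark,
${\cal L}_B$ is bounded in terms of $\beta$ and $m$, and
\begin{equation}
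|{\cal L}_B(x)|\le C\beta^2\qquad\mbox{if }\beta\le m^2/2 .
\label{A3}
\end{equation}
In the situation of (\ref{A2}), with $d\ge1$, we split the $t$ integral at
$t=\epsilon d$, where $\beta\epsilon^2\le c/2$. Below this point we use
(\ref{A2}). Above it we use the factor $e^{-tm^2}$ and the boundedness of
the kernels. This yields
\begin{equation}
|{\cal L}_B(x)-{\cal L}_{B'}(x)|\le Ce^{-cd},
\label{A4}
\end{equation}
with constants depending only on $\beta$ and $m$. Taking $B'=0$, these
estimates show that the double integral in (\ref{def}) converges
absolutely. They also show that $\Gamma$ is bounded on any line segment of
fields.

Now consider (\ref{BR}). For large $R$ we have $B_R=B+b_R$, where $b_R$ is
supported in $R\le|x|\le2R$, and $b_R$ and its gradient are bounded by
$\beta_R=CR^{-2}\ln R$. By (\ref{A4}) we may replace ${\cal L}_{B_R}$ by
${\cal L}_B$ for $|x|<R/2$, by ${\cal L}_{b_R}$ for $R/2\le|x|\le3R$, and
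by zero for $|x|>3R$, with a total error which tends to zero. By
(\ref{A3}) the middle region contributes $O(R^2\beta_R^2)$, which also
tends to zero. This proves the first statement in (\ref{approx}). The
second holds because $b_R\to0$ in $L^2$ and $\Gamma_2$ is a bounded
quadratic form on $L^2$.

The same construction gives (\ref{index}). Since (\ref{vary}) is the same
for both signs, the integral of $K_--K_+$ vanishes for the field $B_R$. By
(\ref{A2}), at fixed $t$ this integral is the sum of those for $B$ and for
$b_R$, up to an error which tends to zero. For $b_R$ the integrand is
$(2\pi t)^{-1}\E[\cos\Theta\sinh\int b_R]$, and the integral is
$\frac1{2\pi}\int b_R+O(R^2\beta_R^2)$. As $\int b_R=-\Phi$, we obtain
(\ref{index}).

\section{The infinite volume limit}
\label{appB}

Here we prove (\ref{vol}). Let $T$ be the operator (\ref{T}) with $\phi$
replaced by $s\phi$, and define
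\[
P_+=T^\dagger T,\qquad P_-=TT^\dagger,\qquad
G_\pm^\Lambda=P_\pm(1+m^2P_\pm)^{-1}.
\]
By (\ref{s4}) these are Hilbert--Schmidt operators, and
$G_\pm^\Lambda-P_\pm=-m^2P_\pm G_\pm^\Lambda$ is of trace class. Fix a
smooth, compactly supported function $\chi$ which equals $1$ on the
support of $\phi$.

We first show that
\begin{equation}
\|\chi\,(G_\pm^\Lambda-G_\pm)\,\chi\|_1\to0 ,
\label{B1}
\end{equation}
uniformly in $s$. Introduce the self-adjoint operators
\[
{\cal D}=\begin{pmatrix}0&a^\dagger\\ a&0\end{pmatrix},\qquad
{\cal T}=\begin{pmatrix}0&T\\ T^\dagger&0\end{pmatrix},
\]
which act on the plane and on $\Lambda$ respectively. Put
${\cal R}=({\cal D}-im)^{-1}$ and
${\cal R}_\Lambda={\cal T}(1-im{\cal T})^{-1}$. Both have norm at most
$1/m$, and their diagonal blocks are $imG_\mp$ and $imG_\mp^\Lambda$.
Since $1/\pi z$ is a fundamental solution for $\partial_{\bar z}$, we have
${\cal D}{\cal T}=1$ in the sense of distributions in the interior of
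$\Lambda$. Hence $({\cal D}-im){\cal R}_\Lambda=1$ there.

Let $\theta$ be a smooth function supported in the interior of $\Lambda$,
equal to $1$ on the concentric square of half the size, and with gradient
bounded independently of $\Lambda$. For large $\Lambda$ we have
$({\cal D}-im)\theta{\cal R}_\Lambda\chi
=\chi+[{\cal D},\theta]{\cal R}_\Lambda\chi$, and so
\[
\chi({\cal R}_\Lambda-{\cal R})\chi
=\chi{\cal R}\,[{\cal D},\theta]\,{\cal R}_\Lambda\chi .
\]
Let ${\cal D}_0$ and ${\cal R}_0$ be the operators at $s=0$. The
difference $V={\cal D}-{\cal D}_0$ is a bounded multiplication operator
with $V=V\chi$, and therefore
$\chi{\cal R}=(1-\chi{\cal R}V)\chi{\cal R}_0$. The kernel of ${\cal R}_0$
is smooth off the diagonal and decays exponentially together with its
derivatives. The commutator $[{\cal D},\theta]$ is a bounded function
whose support recedes to infinity. Thus
$\|\chi{\cal R}_0[{\cal D},\theta]\|_1\to0$, which proves (\ref{B1}).

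Since $G_+-G_-$ is of trace class, it follows that $\chi(P_+-P_-)\chi$ is
of trace class as well. We next find the diagonal of its kernel. With
$u=s[\phi(x)+\phi(x')-2\phi(y)]$ and $h=\overline{(y-x)}\,(y-x')$,
\[
(P_+-P_-)(x,x')=\frac1{4\pi^2}\int_\Lambda d^2y\left[
\frac{e^{u}-1}{h}-\frac{e^{-u}-1}{\bar h}
+\Big(\frac1h-\frac1{\bar h}\Big)\right].
\]
The first two terms are bounded by $C(|y-x|^{-1}+|y-x'|^{-1})$. They are
therefore uniformly integrable, and their integrals are continuous in
$(x,x')$. The last term is odd under $y\mapsto x+x'-y$, so a disc of fixed
radius centred at $(x+x')/2$ may be omitted from its integral. What
remains tends to zero as $x'\to x$. The kernel is thus continuous in the
interior of $\Lambda$, and the trace may be computed from its diagonal.
Writing $\delta=\phi(x)-\phi(y)$ and symmetrising in $x$ and $y$, we find
\begin{equation}
2m^2\Tr\,\phi(P_+-P_-)\chi=\frac{m^2}{2\pi^2}
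\int_\Lambda\int_\Lambda d^2x\,d^2y\,
\frac{\delta\sinh(2s\delta)}{|x-y|^2}=\frac d{ds}Q_\Lambda(s\phi).
\label{B2}
\end{equation}

It remains to differentiate the other factor in (\ref{D}). We have
$\partial_sP_+=\phi P_++P_+\phi-2T^\dagger\phi T$ and
$TG_+^\Lambda T^\dagger=P_-G_-^\Lambda$, so that
\begin{align}
\frac d{ds}\ln{\det}_2(1+m^2P_+)
&=-m^4\Tr\big(G_+^\Lambda\,\partial_sP_+\big)\nonumber\\
&=2m^2\Tr\,\phi\big[(G_+^\Lambda-P_+)-(G_-^\Lambda-P_-)\big].
\label{B3}
\end{align}
Adding (\ref{B2}) and (\ref{B3}) gives
\[
\frac d{ds}F_\Lambda(s\phi)
=2m^2\Tr\,\phi\,(G_+^\Lambda-G_-^\Lambda)\chi ,
\]
and (\ref{vol}) now follows from (\ref{B1}).

\end{document}
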